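\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\MM}{\mathcal{M}^{\rm c}}
\newcommand{\MN}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pack}{pack}

\title{Vitali coverings and the dichotomy property\\ for maximal operators in nondoubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The basic properties of the Hardy--Littlewood maximal operators, centered $\MM$ and noncentered $\MN$, are usually derived from covering theorems. If the measure is doubling, then Vitali's selection of disjoint balls gives the weak type $(1,1)$ inequality, the Lebesgue differentiation theorem, and the John--Nirenberg inequality. Without doubling, each of these may fail even in $\RR^d$. For instance, Sj\"ogren \cite{Sj} proved that $\MN$ is not of weak type $(1,1)$ for the Gaussian measure on the plane, and Mateu, Mattila, Nicolau, and Orobitg \cite{MMNO} found a measure for which the John--Nirenberg inequality over balls is false. The rotation invariant measures for which $\MN$ is of weak type $(1,1)$ were described by Vargas \cite{Va}.

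Kosz \cite{Ko} studied such failures systematically. He showed that in abstract metric measure spaces essentially every behavior compatible with interpolation occurs. One may thus ask the opposite question:
\[
\emph{What does a maximal inequality force, if the metric is regular but the measure is arbitrary?}
\]
We give three answers for geodesic spaces.

In Section~\ref{S2} we prove that Vitali's method cannot be avoided. In a geodesic, geometrically doubling space with any measure of full support, the Lebesgue differentiation theorem is \emph{equivalent} to the Vitali covering theorem. Moreover, the weak type $(1,1)$ norm of each of the two maximal operators is comparable to the best constant in the corresponding Vitali lemma.

In Section~\ref{S3} we consider the problem posed at the end of \cite{Ko}: find a necessary and sufficient condition for $\MN f$ to be always either finite almost everywhere or infinite everywhere. We solve it for all measures of full support on the plane, and for all nonatomic measures of full support on $\RR^d$. The solution does not cover the case of $d\geq3$ with atoms of infinite total mass on a subspace of codimension two, and we show that our criterion is false there.

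In Section~\ref{S4} we show that, if spheres have measure zero, then a single estimate for indicator functions implies the $L^p$ boundedness of $\MN$ for large $p$, the John--Nirenberg inequality, and the Fefferman--Stein inequality. No form of doubling is used there.

\subsection*{Basic notation}

Throughout, $\XX=(X,\rho,\mu)$ is a metric space with a Borel measure such that every ball has finite and strictly positive measure. We write $|E|$ for the outer measure of $E\subset X$. The closed and open balls with center $x$ and radius $s\in(0,\infty)$ are $B(x,s)$ and $U(x,s)$. A ball $B$ always comes with a specified center and radius $r(B)$. The space $L^1_{\rm loc}(\XX)$ consists of the functions integrable on every ball, and $f_B$ is the average of $f$ over $B$. We put
\[
\MM f(x):=\sup_{s>0}\,|f|_{B(x,s)},\qquad \MN f(x):=\sup_{B\ni x}\,|f|_B .
\]
Both functions are lower semicontinuous. They do not depend on whether open or closed balls are used, since balls of each kind are monotone limits of balls of the other kind.

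The space is \emph{geodesic} if any $x,y\in X$ are joined by a curve of length $\rho(x,y)$. It is \emph{geometrically doubling} if there is $N\in\NN$ such that every ball of radius $10s$ is covered by $N$ balls of radius $s$. Neither condition involves $\mu$. Both hold for finite-dimensional normed spaces, Carnot groups with the Carnot--Carath\'eodory metric, and complete manifolds of nonnegative Ricci curvature.

\section{Vitali property}\label{S2}

Weak type estimates are known to be equivalent to covering properties in which the selected sets overlap in a controlled way (see \cite{CF}, and \cite{HNR} for a recent approach through linear programming). Disjointness is a stronger demand. For general differentiation bases the Vitali condition is not necessary for differentiation of integrable functions (see \cite{MS,Ta}). Also, Ti\v{s}er \cite{Ti1,Ti2} showed that some Gaussian measures on Hilbert space differentiate $L^p$ for $p>1$, although the Vitali theorem fails for them. We refer to \cite{Ri} for a survey of the metric theory.

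\subsection{Preliminaries and results}

In this section balls are closed and $\HH$ stands for either $\MM$ or $\MN$. A ball is \emph{admissible} for $x$ if it occurs in the definition of $\HH f(x)$. A family $\FF$ of balls is \emph{bounded} if its members have bounded radii and lie in one ball. It is a \emph{cover} of $A$ if it contains an admissible ball for each $x\in A$, and a \emph{fine cover} if it contains such balls with arbitrarily small radii. Set
\[
\pack(\FF):=\sup\Big\{\sum_{B\in\FF'}|B| : \FF'\subset\FF \text{ is finite and pairwise disjoint}\Big\}.
\]

We say that $\mu$ has the \emph{Vitali property} for $\HH$ if each fine cover of a bounded set $A$ has a countable disjoint subfamily whose union contains almost all of $A$. Let $\cc_{\rm v}\in[0,\infty]$ be the best constant in the Vitali lemma
\[
|A|\leq \cc_{\rm v}\pack(\FF),\qquad \FF \text{ a bounded cover of } A,
\]
and let $\cc_{\rm w}\in[0,\infty]$ be the best constant in $\lambda|\{\HH f>\lambda\}|\leq\cc_{\rm w}\|f\|_1$.

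\begin{theorem}\label{T1}
Let $\XX$ be geodesic and geometrically doubling, and let $\HH\in\{\MM,\MN\}$. Then
\begin{equation}\label{e1}
\cc_{\rm w}\leq\cc_{\rm v}\leq 2N\cc_{\rm w}.
\end{equation}
Moreover, the following assertions are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{1i} $\mu$ has the Vitali property for $\HH$.
\item\label{1ii} For each $f\in L^1_{\rm loc}(\XX)$ and almost every $x$, we have $f_B\to f(x)$ as $r(B)\to0$ along the balls admissible for $x$.
\item\label{1iii} For each $f\in L^1(\XX)$, the function $\HH f$ is finite almost everywhere.
\end{enumerate}
\end{theorem}

The geometry enters only through the following fact.

\begin{observation}\label{O1}
For each ball $B$ there are $N$ balls such that every ball $B'$ which meets $B$ and satisfies $r(B')\geq r(B)/2$ contains one of them.
\end{observation}

\noindent Indeed, let $B=B(c,s)$ and cover $B(c,5s/4)$ by $N$ balls of radius $s/8$. Take $z\in B\cap B'$ and move it by $s/4$ along a geodesic toward the center of $B'$, stopping earlier if the center is reached. The resulting point $z'$ lies in $B(c,5s/4)$ and satisfies $B(z',s/4)\subset B'$. Hence any of the $N$ balls which contains $z'$ lies in $B'$.

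\subsection{Proof of the main result}

The next lemma turns a shortage of disjoint balls into a function with small norm and large averages. It is proved in Subsection~\ref{S2.3}.

\begin{lemma}\label{L1}
Let $\FF$ be a bounded family of balls with radii at least $\delta>0$. Then there exists $f\geq0$ such that $f_B\geq1$ for all $B\in\FF$ and $\|f\|_1\leq2N\pack(\FF)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use several times that the outer measure is continuous along increasing sequences of sets.

Let $f\in L^1(\XX)$. The balls $B$ with $|f|_B>\lambda$ form a cover $\FF$ of $\{\HH f>\lambda\}$, and $\lambda\pack(\FF)\leq\|f\|_1$. Exhausting $\FF$ by bounded families gives $\cc_{\rm w}\leq\cc_{\rm v}$. Conversely, let $\FF$ be a bounded cover of $A$. Let $A_\delta$ be the set of points of $A$ having an admissible ball in $\FF$ of radius at least $\delta$. Lemma~\ref{L1} provides $f$ with $\HH f\geq1$ on $A_\delta$, whence $|A_\delta|\leq 2N\cc_{\rm w}\pack(\FF)$. Letting $\delta\to0$ we obtain \eqref{e1}.

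Assume \ref{1i}. For $g\in L^1(\XX)$ let $Dg(x):=\limsup|g|_B$, taken as in \ref{1ii}. The Vitali property, applied to bounded subsets of $\{Dg>\lambda\}$, gives $\lambda|\{Dg>\lambda\}|\leq\|g\|_1$. Since continuous functions are dense in $L^1(\XX)$, the usual approximation argument yields \ref{1ii}.

By Observation~\ref{O1}, the measures of the balls which contain a given point and have radii at least $\delta$ are bounded away from zero. Thus \ref{1ii} implies \ref{1iii}.

Finally, assume \ref{1iii}. Let $\FF$ be a fine cover of a bounded set $A$ and let $U\supset A$ be an open ball. Put $K_0:=\emptyset$. Given a closed set $K_n$, let $\FF_n$ consist of the balls from $\FF$ which lie in $U\setminus K_n$ and have radii at most $1$, and let $s_n:=\pack(\FF_n)$. Choose a finite disjoint subfamily of $\FF_n$ of total measure at least $s_n/2$, and add its union to $K_n$ to obtain $K_{n+1}$. All the chosen balls are disjoint, so $\sum_n s_n\leq2|U|$.

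We claim that $A':=A\setminus\bigcup_nK_n$ is a null set. Suppose that $|A'|>0$. Each $\FF_n$ is a cover of $A'$. Applying Lemma~\ref{L1} to its members of radii at least $\delta_n$, with $\delta_n$ small enough, we obtain $f_n\geq0$ such that
\[
\|f_n\|_1\leq2Ns_n,\qquad |G_n|\geq|A'|/2,\qquad\text{where } G_n:=U\cap\{\HH f_n>1/2\}.
\]
Take positive numbers $a_n\to\infty$ with $\sum_na_ns_n<\infty$. Then $f:=\sum_na_nf_n$ is integrable, and $\HH f=\infty$ on $\limsup_nG_n$. Since $|U|<\infty$, this set has measure at least $|A'|/2$, which contradicts \ref{1iii}.
\end{proof}

\subsection{Proof of the key lemma}\label{S2.3}

We adapt the local ratio method from combinatorial optimization \cite{BE}, in the form used to find heavy disjoint subfamilies of fat objects (see \cite{YB}, and \cite{CH} for related results).

\begin{proof}[Proof of Lemma~\ref{L1}]
Call $\lfloor\log_2r(B)\rfloor$ the \emph{class} of $B$. Only finitely many classes occur in $\FF$. For $B\in\FF$ put $g^B:=\sum_P\one_P/|P|$, where $P$ runs over the $N$ balls from Observation~\ref{O1}. Then $\|g^B\|_1=N$ and
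\begin{equation}\label{e2}
\int_{B'}g^B\,{\rm d}\mu\geq1\quad\text{whenever $B'$ meets $B$ and is of the same or a higher class.}
\end{equation}

Let $f_0:=0$. Given $f_{i-1}$, call $|B|-\int_Bf_{i-1}\,{\rm d}\mu$ the \emph{defect} of $B$. If no ball from $\FF$ has a positive defect, we stop. Otherwise, we take the lowest class in which a positive defect occurs. In it we choose a ball $B_i$ whose defect $w_i$ is at least half of the supremum of the defects in that class, and we set
\[
f_i:=f_{i-1}+2w_i\,g^{B_i}.
\]

Defects never increase, so the classes of $B_1,B_2,\dots$ are nondecreasing. By \eqref{e2}, after step $i$ no ball of the same class which meets $B_i$ has a positive defect. Therefore the balls chosen within one class are disjoint. Their centers form a bounded $\delta$-separated set, which is finite. Consequently, the process stops after some number $m$ of steps. The function $f:=f_m$ satisfies $f_B\geq1$ for all $B\in\FF$, and $\|f\|_1=2N\sum_{i=1}^mw_i$.

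Now we go through $j=m,m-1,\dots,1$ and put $j$ into a set $J$ if $B_j$ is disjoint from all the balls whose indices are already in $J$. By the definition of $w_j$ and \eqref{e2},
\[
|B_j|=w_j+\int_{B_j}f_{j-1}\,{\rm d}\mu\geq w_j+\sum_{i<j\,:\,B_i\cap B_j\neq\emptyset}w_i .
\]
For each $i\notin J$ there is $j\in J$ with $j>i$ and $B_i\cap B_j\neq\emptyset$. Summing over $j\in J$ thus gives
\[
\sum_{i=1}^mw_i\leq\sum_{j\in J}|B_j|\leq\pack(\FF). \qedhere
\]
\end{proof}

\subsection{Further comments}

Theorem~\ref{T1} allows us to disprove differentiation without constructing any function. Part~(a) below contains the phenomenon observed in \cite[Section~6.4]{Ko} for the length measure on a segment.

\begin{corollary}\label{C1}
Let $X=\RR^d$ with the Euclidean metric.
\begin{enumerate}[label={\rm(\alph*)}]
\item If the nonatomic part of $\mu$ charges a $C^2$ hypersurface, then there is $f\in L^1(\XX)$ such that $\MN f=\infty$ on a set of positive measure.
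\item If the nonatomic part of $\mu$ is absolutely continuous, then $\mu$ has the Vitali property for $\MN$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $A$ be a bounded subset of the hypersurface which has positive measure and contains no atoms. The closed balls meeting the hypersurface at exactly one point form a fine cover of $A$. Countably many of them cover only a countable part of $A$. Hence \ref{1i} fails, and so does \ref{1iii}.

For (b) we verify \ref{1iii}. At an atom $x$ we have $\MN f(x)\leq\|f\|_1/|\{x\}|$. Let $w$ be the density of the nonatomic part. For Lebesgue almost every $x$ with $w(x)>0$, all small balls $B\ni x$ satisfy $|B|\geq w(x)\,{\rm vol}(B)/2$ and $\int_B|f|\,{\rm d}\mu\leq C_x{\rm vol}(B)$. Together with Observation~\ref{O1}, this gives $\MN f(x)<\infty$.
\end{proof}

\section{Dichotomy property}\label{S3}

An operator $\HH\in\{\MM,\MN\}$ has the \emph{dichotomy property} if, for each $f\in L^1_{\rm loc}(\XX)$, finiteness of $\HH f$ at one point implies finiteness almost everywhere. For Lebesgue measure this goes back to \cite{BDS,FK}, and for doubling measures it was proved in \cite{AK}. Kosz \cite[Chapter~6]{Ko} showed that on $\RR^d$ the operator $\MM$ has this property if and only if
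\begin{equation}\label{e3}
\limsup_{s\to\infty}\frac{|U(0,s+1)|}{|U(0,s)|}<\infty .
\end{equation}
For $\MN$ he treated the line and some finite measures, gave counterexamples, and left the characterization open. He noted that it would have to involve both local and global features of $\mu$.

\subsection{Preliminaries and results}

In this section $X=\RR^d$ with the Euclidean metric. Balls are open, except in the definition of the Vitali property. For $R>0$ let $\BB_R$ be the family of balls of radius at least $1$ which meet $U(0,R)$. As in Observation~\ref{O1}, there is a finite family of balls such that every $B\in\BB_R$ contains one of them. In particular, $c_R:=\inf\{|B|:B\in\BB_R\}>0$.

We say that $\mu$ has the \emph{enlargement property} if for each $R>0$ there is $C_R<\infty$ such that every $B\in\BB_R$ admits a ball $B'$ with
\begin{equation}\label{e4}
B\cup U(0,R)\subset B',\qquad |B'|\leq C_R|B| .
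\end{equation}

\begin{theorem}\label{T2}
Assume that the atoms of $\mu$ lying on any affine subspace of dimension $d-2$ have finite total mass. (This holds whenever $d\leq2$ or $\mu$ is nonatomic.) Then $\MN$ has the dichotomy property if and only if $\mu$ has both the Vitali property for $\MN$ and the enlargement property.
\end{theorem}

By Corollary~\ref{C1}(b), for an absolutely continuous measure the dichotomy property is therefore equivalent to \eqref{e4} alone.

\subsection{Proof of the main result}

Testing $\MN$ on concentrated functions produces many balls of small measure. The next lemma, proved in Subsection~\ref{S3.3}, replaces them with a single ball. Call a hyperplane \emph{exceptional} if its complement has finite measure.

\begin{lemma}\label{L2}
Suppose that $y$ lies on no exceptional hyperplane. Let $t>0$, and let $B$ be a ball contained in the closure of
\[
\bigcup\{D: D \text{ is a ball},\ y\in D,\ |D|\leq t\}.
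\]
Then there is a ball $B'\supset B$ which meets $U(y,1)$ and satisfies $|B'|\leq\max\{|B|,(d+3)t\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $x\in U(0,R)$ we have
\begin{equation}\label{e5}
\MN f(x)\leq\sup_{B\in\BB_R}|f|_B+\MN\big(f\one_{U(0,R+2)}\big)(x).
\end{equation}
Assume both properties and let $\MN f(y)<\infty$. For $R>|y|$ the first term in \eqref{e5} is at most $C_R\MN f(y)$, and the second is finite almost everywhere by Theorem~\ref{T1}. Hence $\MN$ has the dichotomy property.

Conversely, assume the dichotomy property.

\smallskip\noindent\textbf{Step 1: the Vitali property.} If $f\in L^1(\XX)$ vanishes outside $U(0,R)$ and $|y|\geq R+2$, then $\MN f(y)\leq\|f\|_1/c_R$. Thus $\MN f$ is finite almost everywhere. By \eqref{e5} the same holds for all $f\in L^1(\XX)$, and Theorem~\ref{T1} gives the Vitali property.

If $|\RR^d|<\infty$, then \eqref{e4} holds with $C_R=|\RR^d|/c_R$. Assume from now on that $|\RR^d|=\infty$. Then there is at most one exceptional hyperplane. Indeed, the intersection of two of them would have infinite measure. By Corollary~\ref{C1}(a) this measure would be purely atomic, contrary to our assumption.

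\smallskip\noindent\textbf{Step 2: testing.} Fix $y\in\RR^d$ and $R>0$. We claim that there is $C$ such that each $B\in\BB_R$ satisfies the inclusion in Lemma~\ref{L2} with $t=C|B|$. Otherwise, for each $k\in\NN$ there are $B_k\in\BB_R$ and a ball $P_k\subset B_k$ such that every ball $D$ satisfies
\[
y\in D,\quad D\cap P_k\neq\emptyset\quad\Longrightarrow\quad|D|>4^k|B_k| .
\]
Since $|B_k|\geq c_R$, each ball $U(y,s)$ meets only finitely many $P_k$. Hence
\[
f:=\sum_{k=1}^\infty\frac{2^k|B_k|}{|P_k|}\,\one_{P_k}
\]
is locally integrable. The implication above gives $\MN f(y)\leq\sum_k2^{-k}=1$. On the other hand, $f_{B_k}\geq2^k$, and some fixed ball is contained in infinitely many $B_k$. On that ball $\MN f=\infty$, which is a contradiction.

\smallskip\noindent\textbf{Step 3: enlarging.} Let $\Lambda:=\sqrt d\,(R+2)$, and let $e_1,\dots,e_d$ be the standard basis. Within distance $1$ of each of the $2d$ points $\pm\Lambda e_j$, choose a point lying on no exceptional hyperplane. Starting from $B\in\BB_R$, apply Step~2 and Lemma~\ref{L2} to these points one after another. This is possible because each enlarged ball still belongs to $\BB_R$.

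We obtain a ball $B'\supset B$ with $|B'|\leq C_R|B|$, where $C_R$ does not depend on $B$. It contains a point within distance $2$ of each $\pm\Lambda e_j$. Thus, for every unit vector $v$,
\[
\sup_{x\in B'}\langle x,v\rangle\geq\Lambda/\sqrt d-2=R .
\]
By convexity $U(0,R)\subset B'$, and \eqref{e4} follows.
\end{proof}

\subsection{Proof of the key lemma}\label{S3.3}

Inversion about $y$ turns balls containing $y$ into complements of convex sets. This makes an argument of Helly type available.

\begin{proof}[Proof of Lemma~\ref{L2}]
We may assume that $y=0$. We may also assume that $0\notin\overline B$, since otherwise $B'=B$ works. Identify the polynomial
\[
q(x)=\alpha|x|^2+\langle\beta,x\rangle+\gamma
\]
with $(\alpha,\beta,\gamma)\in\RR^{d+2}$, and let $\Omega_q:=\{q<0\}$. Let $Q$ be the set of unit vectors $q$ with $\alpha\geq0\geq\gamma$ and $|\Omega_q|\leq t$. By Fatou's lemma $Q$ is compact. Each ball $D\ni0$ with $|D|\leq t$ equals $\Omega_q$ for some $q\in Q$. Hence, by the hypothesis and compactness,
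\begin{equation}\label{e6}
\min_{q\in Q}q(x)\leq0,\qquad x\in\overline B .
\end{equation}

The map $x\mapsto x/|x|^2$ sends $\overline B$ onto a closed ball $B^*$. Let $\widehat Q$ be the convex hull of $Q$, which is compact. On $\widehat Q\times B^*$ consider
\[
h(q,u):=|u|^2q\big(u/|u|^2\big)=\alpha+\langle\beta,u\rangle+\gamma|u|^2 .
\]
This function is continuous, linear in $q$, and concave in $u$ because $\gamma\leq0$. For such a function on a product of compact convex sets, the minimum in $q$ and the maximum in $u$ can be interchanged \cite{Si}. So \eqref{e6} gives $q_*\in\widehat Q$ with $q_*\leq0$ on $B$. By Carath\'eodory's theorem, $q_*=\sum_i\theta_iq_i$ with at most $d+3$ terms, where $q_i=(\alpha_i,\beta_i,\gamma_i)\in Q$ and $\theta_i>0$.

Suppose that $q_*\equiv0$. Then all $\alpha_i$ and $\gamma_i$ vanish, the $\beta_i$ are unit vectors, and $\sum_i\theta_i\beta_i=0$. Therefore every $x$ with $\langle\beta_1,x\rangle\neq0$ belongs to some $\Omega_{q_i}$. This makes $\beta_1^\perp$ an exceptional hyperplane through $0$, which is excluded.

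Thus $q_*\not\equiv0$. A convex function which is nonpositive on $B$ and vanishes at a point of $B$ vanishes on all of $B$. Hence $q_*<0$ on $B$, and
\[
B\subset\Omega_{q_*}\subset\bigcup_i\Omega_{q_i},\qquad|\Omega_{q_*}|\leq(d+3)t .
\]
Since $q_*(0)\leq0$, convexity also shows that $\Omega_{q_*}$ contains points arbitrarily close to $0$. If $\Omega_{q_*}$ is a ball, we take it for $B'$. Otherwise it is a half-space or $\RR^d$. It is then an increasing union of balls containing $B$, and one of them meets $U(0,1)$.
\end{proof}

\subsection{Examples}

The first two examples compare \eqref{e4} with \eqref{e3}. In both of them $d\geq2$.

\begin{example}
If ${\rm d}\mu(x)=w(|x|)\,{\rm d}x$, then $\MN$ has the dichotomy property, whatever the growth of $w$.
\end{example}

\noindent Indeed, let $B\in\BB_R$ and suppose that $U(0,R)\not\subset B$. After a rotation, $B$ has the diameter $(ae_1,be_1)$ with $|a|<R$ and $a+b\geq0$. If $b\leq3R$, take $B':=U(0,3R)$. Otherwise, let $B'$ have the diameter $(-Re_1,be_1)$. A point of norm $s$ which makes an angle $\theta$ with $e_1$ lies in $B$ if and only if
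\[
1-\cos\theta<\frac{(s-a)(b-s)}{(a+b)s}.
\]
For $2R\leq s<b$, replacing $a$ with $-R$ multiplies the right side by at most $6$. Comparing the areas of spherical caps, we get $|B'|\leq C_d|B|+|U(0,2R)|$. Since $|B|\geq c_R$, this proves \eqref{e4}.

\begin{example}
Let $\mu$ have density $1$ on $\{x_1<0\}$ and $\exp(-|x|^2)$ elsewhere. Then $\MM$ has the dichotomy property, while $\MN$ does not.
\end{example}

\noindent Indeed, \eqref{e3} is clear. The balls $U(ne_1,n)\in\BB_1$ have bounded measures. On the other hand, a ball containing $U(ne_1,n)\cup U(0,1)$ has radius at least $n$ and a cap of height $1$ inside $\{x_1<0\}$. Its measure is therefore at least $c\,n^{(d-1)/2}$.

\medskip
The assumption on atoms in Theorem~\ref{T2} cannot be removed.

\begin{example}
On $\RR^3$ let $\mu$ be the sum of the standard Gaussian measure and $\sum_{k\geq1}2^k\delta_{p_k}$, where $p_k:=4^ke_1$. Then $\MN$ has the dichotomy property, but \eqref{e4} fails.
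\end{example}

\noindent Indeed, let $\ell:=\RR e_1$. A sufficiently large ball tangent to $\ell$ at $2p_k$ belongs to $\BB_1$ and has measure at most $1$. Any ball containing it and the origin contains $p_k$. Thus \eqref{e4} fails.

Now suppose that $\MN f(y)<\infty$, and let $v$ be either unit normal of a plane containing $\ell$ and $y$. The balls $U(y+nv,n+1/n)$ contain $y$ and have measure at most $1+|U(y,2)|$. Letting $n\to\infty$, we see that $f$ is integrable on both sides of the plane, and hence on $\RR^3\setminus\ell$. Using the balls $U(0,2\cdot4^k)$ we also get $\sum_{j\leq k}2^j|f(p_j)|\leq C2^k$. It follows that $\int_B|f|\,{\rm d}\mu\leq C'(1+|B|)$ for every ball $B$. By \eqref{e5} and Corollary~\ref{C1}(b), $\MN f$ is finite almost everywhere.

\section{BMO spaces}\label{S4}

Kosz \cite[Chapter~5]{Ko} constructed discrete spaces in which the spaces ${\rm BMO}^p$ depend on $p$, and others in which they coincide although the John--Nirenberg inequality fails. We show that in a continuous setting neither can happen unless $\MN$ is unbounded on every $L^p$ with $p<\infty$.

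\subsection{Preliminaries and results}

Balls are closed again. Put $f^\#(x):=\sup_{B\ni x}|f-f_B|_B$ and $\|f\|_*:=\sup_xf^\#(x)$. We consider the Tauberian condition
\begin{equation}\label{e7}
|\{\MN\one_E>\alpha\}|\leq K|E|,\qquad E\subset X\text{ Borel},
\end{equation}
where $\alpha\in(0,\frac12)$ and $K\in[2,\infty)$ are fixed. It holds whenever $\MN$ is of restricted weak type $(p,p)$ for some $p<\infty$.

\begin{theorem}\label{T3}
Let $\XX$ be geodesic, let every sphere have measure zero, and assume \eqref{e7}. Then the following assertions hold, with constants depending only on $\alpha$, $K$, and $p$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\MN$ is bounded on $L^p(\XX)$ for $p>p_0:=\log(K+1)/\log(1+1/K)$.
\item $|\{x\in B:|f(x)-f_B|>\lambda\}|\leq C\exp(-c\lambda/\|f\|_*)\,|B|$ for all balls $B$ and $\lambda>0$.
\item $\|f-f_B\|_{L^p(B)}\leq C\|f^\#\|_{L^p(B)}$ for all balls $B$ and $p\in[1,\infty)$.
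\end{enumerate}
\end{theorem}

On $\RR^d$ it suffices to assume that $\mu$ is nonatomic. Indeed, let $E$ be a thin open shell adjacent to a sphere $S$. Tangent balls give $\MN\one_E=1$ on $S$, so \eqref{e7} forces $|S|=0$. The theorem applies, for example, to the Gaussian measure, for which $\MN$ is bounded on $L^p$ for all $p>1$ \cite{FSSU}.

The iteration of halos used for (a) is due to Hagelstein and Stokolos \cite{HS} for Lebesgue measure, and it was extended to doubling measures in \cite{HLP}. Stopping by continuity appears in \cite{MMNO}, and a related geometric approach to (b) for cubes is given in \cite{CSS}. The additional point here is that \eqref{e7}, applied to a set lying \emph{outside} the given one, takes the place of a covering lemma.

\subsection{Proof of the main result}

By the \emph{density} of $E$ in a ball $B$ we mean $|E\cap B|/|B|$.

\begin{lemma}\label{L3}
Under the assumptions of Theorem~\ref{T3}, let $E$ be a Borel subset of a ball $B$ with $|E|\leq|B|/2$. Then almost every $x\in E$ lies in a ball $B_x\subset B$ in which $E$ has density exactly $\frac12$.
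\end{lemma}

\begin{proof}
Write $B=B(c,r)$ and $G:=B\setminus E$. It suffices to consider $x\in E$ with $l:=\rho(x,c)<r$. Given $\epsilon>0$, take a closed set $Z\subset G$ with $|G\setminus Z|<\epsilon$. If $G$ has density greater than $\alpha$ in arbitrarily small balls centered at $x$, then $\MN\one_{G\setminus Z}(x)>\alpha$. By \eqref{e7} such points form a set of measure at most $K\epsilon$, and hence a null set. For the remaining $x$, the density of $E$ in $B(x,s)$ is at least $1-\alpha>\frac12$ for small $s$.

Let $\sigma\colon[0,l]\to X$ be a geodesic from $x$ to $c$. The balls $B(x,s)$, $0<s\leq r-l$, followed by $B(\sigma(s),r-l+s)$, $0\leq s\leq l$, contain $x$, lie in $B$, and end with $B$. Since spheres are null, the density of $E$ varies continuously along this family. It therefore takes the value $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $H(E):=E\cup\{\MN\one_E>\alpha\}$, so that $|H(E)|\leq(K+1)|E|$. Suppose that $E$ has density at most $\alpha$ in $B$, and apply Lemma~\ref{L3} to $E\cap B$. Each $B_x$ lies in $H(E)$, so the set $F:=B\cap H(E)\setminus E$ has density $\frac12$ in $B_x$. Applying \eqref{e7} to $F$ gives $|E\cap B|\leq K|F|$, that is,
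\[
|H(E)\cap B|\geq(1+1/K)\,|E\cap B| .
\]

Now let $E$ have density greater than $\lambda\in(0,1)$ in $B$, and put $n:=\lceil\log(1/\lambda)/\log(1+1/K)\rceil$. Densities cannot exceed $1$, so one of $E,H(E),\dots,H^{n-1}(E)$ has density greater than $\alpha$ in $B$. Hence $B\subset H^n(E)$, and
\[
|\{\MN\one_E>\lambda\}|\leq(K+1)^n|E|\leq(K+1)\lambda^{-p_0}|E| .
\]
Thus $\MN$ is of restricted weak type $(p_0,p_0)$. Since it is bounded on $L^\infty(\XX)$, the Marcinkiewicz interpolation theorem gives (a).

For (b) and (c) we may assume that $f$ is real. Let $m$ be a median of $f$ on $B$, and put $E_t:=\{x\in B:f(x)>m+t\}$ and $a:=4/(1-2\alpha)$. We claim that for $t\geq0$ and $\tau>0$,
\begin{equation}\label{e8}
|E_t|\leq|\{x\in B:f^\#(x)>\tau\}|+K\big(|E_{t-a\tau}|-|E_t|\big).
\end{equation}
Indeed, apply Lemma~\ref{L3} to $E_t$ and consider $B_x$ with $f^\#(x)\leq\tau$. The number $m+t$ is a median of $f$ on $B_x$. Medians minimize the mean deviation, so $|f-m-t|_{B_x}\leq\tau$. By Chebyshev's inequality, $E_{t-a\tau}\setminus E_t$ has density at least $\frac12-\frac1a>\alpha$ in $B_x$. Applying \eqref{e7} to this set proves \eqref{e8}.

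Taking $\tau=\|f\|_*$ gives $|E_t|\leq\frac K{K+1}|E_{t-a\tau}|$, so $|E_t|$ decays exponentially. The same applies to $-f$. Since $|m-f_B|\leq\|f\|_*$, we obtain (b).

Finally, choose $\kappa\in(0,1)$ with $K(\kappa^{-p}-1)=\frac12$, and take $\tau=\eta t$ with $\eta:=(1-\kappa)/a$. The quantity $I(T):=\int_0^Tpt^{p-1}|E_t|\,{\rm d}t$ is finite, and \eqref{e8} yields
\[
I(T)\leq\eta^{-p}\|f^\#\|_{L^p(B)}^p+K\big(\kappa^{-p}I(\kappa T)-I(T)\big)\leq\eta^{-p}\|f^\#\|_{L^p(B)}^p+\tfrac12I(T).
\]
Let $T\to\infty$ and repeat the argument for $-f$. Since $\|f-f_B\|_{L^p(B)}\leq2\|f-m\|_{L^p(B)}$, this gives (c).
\end{proof}

\end{document}
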